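\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{tcolorbox}

\newenvironment{claimproof}{\par\noindent\textit{Proof of claim:}\ }{\hfill$\blacksquare$\par\smallskip}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\none}{\op{none}}
\newcommand{\met}{\mathit{met}}

\begin{document}
\title{Starvation-Free Mutual Exclusion\\ in Anonymous Shared Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study mutual exclusion among $n$ processes that communicate through $m$ \emph{anonymous} read/write registers: each process numbers the registers in its own way, and identifiers can be compared only for equality. Taubenfeld, who introduced the model, asked whether it admits a starvation-free algorithm. He later proved that for $n\ge3$ it admits none whose processes forget their earlier requests. We settle the general question. A starvation-free algorithm exists if and only if $m>1$ and $m$ has no divisor between $2$ and $n$, which is the condition already needed for deadlock-freedom. If identifiers are ordered, the exact condition is $m\ge n+1$. Our algorithms are deterministic and have a wait-free exit section. They rest on a convention that leaves a register untouched for a process that nobody has noticed, although the processes never agree on a numbering. The same convention tolerates crashes: with ordered identifiers, $2n-1$ anonymous registers emulate any number of named registers wait-free, matching the best bound known for named memory.
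\end{abstract}

\section{Introduction}\label{sec:intro}

The mutual exclusion problem asks $n$ asynchronous processes to share a resource so that no two use it at once. An algorithm is \emph{deadlock-free} if some requesting process always gets the resource, and \emph{starvation-free} if every requesting process does. Classical solutions assume that the processes agree in advance on the names of the shared registers. In \emph{anonymous} memory~\cite{Tau17,Tau22} there is no such agreement: the first register of one process may be the third register of another. Moreover, all processes run the same program and can only test identifiers for equality.

Deadlock-freedom is well understood in this model. It is achievable with $m$ registers exactly when $m$ belongs to
\[
M(n)=\{m>1 \mid m \text{ has no divisor } d \text{ with } 2\le d\le n\}
\]
\cite{AIRTW19,Tau17}. The existence of a starvation-free algorithm was the main question left open in~\cite{Tau17,Tau22}. Taubenfeld~\cite{Tau23} answered it for \emph{memoryless} algorithms, whose processes retain nothing between requests. These exist for two processes and odd $m\ge7$, and do not exist for three or more processes, whatever $m$ is. To our knowledge, no starvation-free algorithm of any kind was known for three processes.

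In this paper, we show that starvation-free mutual exclusion is solvable for every $n\ge2$ and every $m\in M(n)$. We first illustrate the difficulty.

\begin{example}\label{ex:hidden}
In the deadlock-free algorithm of~\cite{AIRTW19}, a process $p$ that runs alone writes to all $m$ registers in each request. Suppose that $p$ requests forever, and schedule each write of a second process $q$ just before a write of $p$ to the same register. Then $p$ never learns that $q$ exists, whatever $q$ tries. So $p$ must eventually leave some register alone. But if $q$ now uses that register in each of its requests, a third process can be hidden in the same way. Moreover, $p$ and $q$ must leave the \emph{same} register alone, and any marks by which they identify it can be erased by delayed writes. \qed
\end{example}

Safety pulls in the opposite direction. Each of the other $n-1$ processes may be about to overwrite some register, so information is normally safe only after it has reached $n$ registers~\cite{BL93}. In named memory, both needs can be met by $n-1$ common registers and one private register per process~\cite{DFGR15}. This takes $2n-1$ registers, whereas $M(n)$ contains $n+1$ whenever that number is prime.

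\begin{center}
{\em We seek a convention under which every process is eventually heard,\\ using $n+1$ registers and no common numbering.}
\end{center}

Our convention has three parts. (1)~A process claims a register as its \emph{home}, and keeps it until it sees that somebody has overwritten it. (2)~On finishing an operation, it \emph{parks}: it leaves at home a promise that its next write will go to that register. (3)~It copies information to all registers that are not homes, except for one \emph{spare}.

\begin{example}
Let $n=4$ and $m=5$, and suppose that $p$, $q$, and $r$ have homes, where $q$ and $r$ are parked. Process $p$ writes to its home and to one more register. These two copies suffice. The delayed writes of $q$ and $r$ cannot hit them, and the delayed write of the fourth process can erase only one. The fifth register is untouched, so the fourth process can make itself heard there. \qed
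\end{example}

To select the spare, the processes attach \emph{labels} to registers, remember the least label seen on each, and skip the non-home register with the largest label. Their labels need not ever agree. Nevertheless, an extremal argument shows that if some process is never heard, then some non-home register is eventually never written. The unheard process would claim that register, which is a contradiction.

This gives a store-and-collect object (Thm.~\ref{thm:store}). On top of it, the processes acquire names in $\{1,\dots,n\}$ and run Lamport's bakery algorithm, which yields our main result (Thm.~\ref{thm:main}). With more registers and ordered identifiers, the same object is wait-free (Cor.~\ref{cor:named}).

\paragraph{Design choices.}
{\em (i)~Memory between requests.} Our processes remember their homes, labels, and views. Some such memory is necessary for $n\ge3$~\cite{Tau23}.
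{\em (ii)~No required participation.} A process may never request, or may stop requesting for good. Only the bound $n$ is known, and this too is necessary~\cite{Tau17}.
{\em (iii)~Wait-free exit.} Releasing the resource never depends on steps of other processes.
{\em (iv)~Register size.} We count registers and do not bound their size. The impossibility results that we match do not bound it either.

\subsection*{Related Work}
Mutual exclusion with equality-only identifiers was studied in named memory by Styer and Peterson~\cite{SP89}. Bar-David's transformation makes any deadlock-free algorithm starvation-free (see~\cite{GGS26}), but it needs indexed processes and additional named registers. Godard et al.~\cite{GIRT19} compute a common numbering of an anonymous memory under the assumption that all processes participate. Losa and Gafni~\cite{LG24} solve the one-shot snapshot task wait-free when both registers and processes are anonymous.

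Two lines of work are closest to ours. The first is the algorithm of Aghazadeh et al.~\cite{AIRTW19}, in which a contender withdraws if it holds fewer registers than the average. We use their rule to break ties while assigning names. The second is the emulation of single-writer memory from named registers with ordered identifiers. Delporte-Gallet et al.~\cite{DFGR15} give a lock-free emulation with $n$ registers and a wait-free one with $2n-1$, and Imbs, Kuznetsov, and Rieutord~\cite{IKR17} interpolate between the two. We take from these papers the writing of entire views and the helping that results. Their algorithms find private registers through the common numbering, which we replace by homes and labels. Parking is what brings the number of registers down to $n+1$.

We also use covering arguments~\cite{BL93} and double scans~\cite{AADGMS93}. The rule of keeping a private choice until a conflict is observed, which we apply to homes, appears in musical chairs~\cite{ABFGLS14} and in the conventions of Avni et al.~\cite{AHMST26} for composing policies.

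\section{Preliminaries}
We write $[k]$ for $\{1,\dots,k\}$ and fix $n\ge2$. Every $m\in M(n)$ satisfies $m\ge n+1$.

\medskip\noindent\textit{Anonymous memory.}
There are $m$ atomic read/write registers, all initially $\bot$, and at most $n$ processes. The processes have distinct identifiers, know $n$ and $m$, and run the same deterministic program. Each accesses the registers by \emph{indices} in $[m]$, through its own fixed bijection chosen by an adversary. In the \emph{equality model}, identifiers can only be copied and tested for equality. In the \emph{order model}, they can also be compared in a total order. An execution is an interleaving of steps, each of which accesses at most one register.

\medskip\noindent\textit{Mutual exclusion.}
A process cycles through its remainder, entry, critical, and exit sections. An execution is \emph{fair} if every process that takes finitely many steps ends in its remainder section, and every critical section ends. We require the following properties.
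\begin{description}
\item[Exclusion.] No two processes are in their critical sections together.
\item[Starvation-freedom.] In a fair execution, every entry section and every exit section terminates.
\end{description}
The exit section is \emph{wait-free} if a process that keeps taking steps completes it, even if other processes halt.

\medskip\noindent\textit{Store and collect.}
An operation $\op{store}(d)$ creates an \emph{entry} with datum $d$. A collect returns a set of entries that have already been created. This set must include the entry of every store that returned before the collect began.

\medskip\noindent\textit{Known results.} We use two results without proof.

\begin{proposition}[\cite{Tau17}; see also \cite{AIRTW19}]\label{prop:nec}
In the equality model, deadlock-free mutual exclusion, and hence starvation-free mutual exclusion, requires $m\in M(n)$.
\end{proposition}

\begin{proposition}[Bakery algorithm \cite{Lam74}]\label{prop:bakery}
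Processes with distinct names in $[n]$ can achieve exclusion and starvation-freedom using named single-writer variables, provided that a read that overlaps no write to its variable returns the current value. The entry section performs three writes, and the exit section is a single write.
\end{proposition}

\section{The Problem and a Lower Bound}\label{sec:problem}

\begin{tcolorbox}[colback=blue!10!white,boxrule=0pt,title={Problem statement: starvation-freedom in anonymous memory}]
In each identifier model, determine the pairs $(n,m)$ for which a starvation-free mutual exclusion algorithm exists.
\end{tcolorbox}

We begin by making Example~\ref{ex:hidden} into a lower bound that holds in both models.

\begin{theorem}[$n$ registers do not suffice]\label{thm:lower}
If $m\le n$, there is no starvation-free mutual exclusion algorithm, even in the order model.
\end{theorem}

The adversary can aim the first write of each process at any register. A process running alone must therefore write to $n$ registers in every request, and this hides a competitor. The proof is in Appendix~\ref{app:lower}. From now on, $m\ge n+1$.

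\section{A Convention for Storing and Collecting}\label{sec:store}

We describe the data first, and then the rules that a process $p$ follows.

\medskip\noindent\textit{Entries and views.}
Process $p$ keeps a growing set $V$ of entries, its \emph{view}. The $k$-th store of $p$ creates an entry that consists of the key $(p,k)$, the datum, and the \emph{past}, which lists the keys of the entries in $V$ at that moment. Views are only ever passed on whole. Hence a view that contains an entry also contains the entries in its past, including all earlier entries of the same process.

\medskip\noindent\textit{Labels.}
A process may at some point take a \emph{name} from a totally ordered set. Distinct processes take distinct names. Process $p$ keeps a label $\ell[i]$ for each index $i$, initially $\infty$. On taking the name $a$, it sets $\ell[i]=(a,i)$ for all $i$. Labels are compared lexicographically, and $\infty$ is the largest.

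\begin{definition}[Records]
A \emph{record} consists of its writer's identifier, a serial number that makes it unique, a label, a view, and one of the kinds \emph{busy}, \emph{parked}, \emph{copy}, and \emph{ballot}. Busy and parked records are \emph{home} records, and the others are \emph{free}. A record \emph{contains} the entries of its view. The initial value of each register counts as a separate free record with no writer, label $\infty$, and an empty view.
\end{definition}

The operation $\op{put}(i,\mathit{kind})$ writes at index $i$ a record with label $\ell[i]$ and view $V$. The operation $\op{scan}$ reads the $m$ registers one by one and returns the array $R$ of records read. It adds their views to $V$. If $p$ has a name, it also lowers each $\ell[i]$ to the label of $R[i]$ when that label is smaller. A collect performs a scan and returns $V$.

Process $p$ also keeps its home $h$, initially $\none$, and a pointer $c\in[m]$. During a store with entry $v$, it keeps a set $\met$ of identifiers and repeatedly takes two consecutive scans $R'$ and $R$.

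\begin{definition}[Tests used in a store]\label{def:tests}\leavevmode
\begin{description}
\item[Spare and pool.] An index $i$ is \emph{free} if $R[i]$ is free. The \emph{spare} is the free index with the largest $\ell[i]$, except that there is no spare if the home records in $R$ have $n$ distinct writers. The \emph{pool} consists of all other free indices.
\item[Secure.] The entry $v$ is \emph{secure} if there are $n$ indices $i$ such that $R[i]=R'[i]$ and this record contains $v$ or is parked.
\item[Helped.] The entry $v$ is \emph{helped} if $V$ contains two consecutive entries of some process, the first of which has $v$ in its past.
\item[Calls.] Let $\rho$ be a busy record of $q\ne p$, and let $u$ be the latest entry of $q$ in $\rho$. Then $\rho$ \emph{calls} $p$ if $R[h]$ lacks $u$, and either $\rho$ contains $v$ or $q\notin\met$.
\end{description}
\end{definition}

The algorithm is in Fig.~\ref{fig:store}. All ties and choices are resolved by least index. The procedure $\op{vote}$ is needed only in Section~\ref{sec:names}. It is called between stores, with the result of a scan that has just been taken. Note that a complete scan separates any two writes of a process.

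\begin{figure}[t]
\small
\begin{tabular}{r@{\quad}l}
 & $\op{store}(d)$:\\
1 & $\op{scan}$; create the entry $v$ with datum $d$ and add it to $V$; $\met\gets\emptyset$\\
2 & \kw{if} $h\ne\none$ \kw{then} $\op{put}(h,\text{busy})$\\
3 & \kw{loop}\\
4 & \quad $R'\gets\op{scan}$; $R\gets\op{scan}$\\
5 & \quad \kw{if} $h\ne\none$ and $p$ is not the writer of $R[h]$ \kw{then} $h\gets\none$ \quad\textit{(eviction)}\\
6 & \quad \kw{else if} $v$ is secure or helped \kw{then}\\
  & \qquad \{\kw{if} $h\ne\none$ \kw{then} $\op{put}(h,\text{parked})$\}; \kw{return}\\
7 & \quad \kw{else if} $h=\none$ \kw{then} \quad\textit{(claim; do nothing if no index is free)}\\
  & \qquad $c\gets$ the first free index after $c$, cyclically; $h\gets c$; $\op{put}(h,\text{busy})$\\
8 & \quad \kw{else if} a record in $R$ calls $p$ \kw{then} \quad\textit{(refresh)}\\
  & \qquad add its writer to $\met$; $\op{put}(h,\text{busy})$\\
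9 & \quad \kw{else if} $R[i]$ lacks $v$ for some $i$ in the pool \kw{then} $\op{put}(i,\text{copy})$\\[4pt]
 & $\op{vote}(R)$:\\
10 & \kw{if} $R$ has no busy record and some $R[i]$ is not a ballot with view $V$ \kw{then}\\
11 & \quad \kw{if} $h\ne\none$ \kw{then} \{$\op{put}(h,\text{ballot})$; $h\gets\none$\} \kw{else} $\op{put}(i,\text{ballot})$
\end{tabular}
\caption{The convention, as followed by a process $p$.}\label{fig:store}
\end{figure}

\begin{remark}[Why limit refreshes?]
Two processes may regard the same register as their home. If $p$ refreshed whenever it learned something new, the two could overwrite each other forever without either reading the other's record there. The set $\met$ makes an ignored process stop writing to its home. Its record then either stays and is read, or is overwritten and causes an eviction.
\end{remark}

The next two lemmas establish safety. The proofs for this section are in Appendix~\ref{app:store}.

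\begin{lemma}[Homes]\label{lem:home}
Suppose that a register holds a home record of $q$. Then it is the current home of $q$. If the record is busy, $q$ is still inside the store that wrote it. If it is parked, the next write of $q$ goes to this register.
\end{lemma}

\begin{lemma}[Persistence]\label{lem:persist}
If a store returns, then some fixed register contains its entry from then on. If the store returns because its entry is secure, this holds from the moment between its last two scans.
\end{lemma}

A process is \emph{stuck} if it takes infinitely many steps inside one store. We consider separately executions with infinitely many and with finitely many stores. Neither lemma restricts how many processes halt.

\begin{lemma}[Every process is heard]\label{lem:heard}
Suppose that infinitely many stores are invoked, that every process invoking infinitely many takes a name, and that finitely many ballots are written. Then no process is stuck.
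\end{lemma}

The main step is to find a free register that is eventually never written. Among the copies that the progressing processes keep writing, take one with the largest label. Its writer skips a spare whose label is larger still, so the record that it reads there cannot be one of these copies. That record must be old, and an old record that is read forever is never overwritten.

\begin{lemma}[Quiescence]\label{lem:quiet}
If finitely many stores are invoked, then finitely many writes occur. In the final memory, every stuck process has a busy record, and this record contains the current entries of all stuck processes.
\end{lemma}

In the order model, identifiers serve as names and nobody votes. Counting the registers of the final memory gives the following.

\begin{theorem}[Store and collect]\label{thm:store}
Consider the order model, and let $0\le t<n$ and $m\ge\min\{n+t+1,\,2n-1\}$. Then Fig.~\ref{fig:store} implements store and collect, and no process is stuck in an execution in which at most $t$ processes halt inside a store.
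\end{theorem}

\begin{corollary}[Emulating named memory]\label{cor:named}
In the order model, $2n-1$ anonymous registers give a wait-free linearizable implementation of any number of named multi-writer registers.
\end{corollary}

\section{A Convention for Taking Names}\label{sec:names}

In the equality model, labels require names that the processes must first compute. In both models, the bakery algorithm requires names in $[n]$. A process bids for $1,2,\dots$ in turn, as shown in Fig.~\ref{fig:names}.

In a view $X$, a process \emph{owns} $x$ if it has an entry $\op{own}(x)$. It is \emph{pending at} $x$ if its latest entry is $\op{bid}(x)$. Let $T(X)$ be the set of processes pending at the least value at which some process is pending.

\begin{definition}[Losing]
Let $p$ be pending at $x$, and let $V$ be its view after a scan $R$. In the order model, $p$ \emph{loses} if a process with a smaller identifier is pending at $x$ in $V$. In the equality model, $p$ \emph{loses} if $p\in T(V)$, all records in $R$ are ballots with view $V$, and $p$ wrote fewer than $m/|T(V)|$ of them.
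\end{definition}

\begin{figure}[t]
\small
\begin{tabular}{r@{\quad}l}
 & $\op{enrol}$:\\
12 & $x\gets1$; $\op{store}(\op{bid}(x))$\\
13 & \kw{loop} $R\gets\op{scan}$\\
14 & \quad \kw{if} no other process owns $x$ or is pending at $x$ in $V$ \kw{then}\\
   & \qquad take the name $x$; $\op{store}(\op{own}(x))$; \kw{return}\\
15 & \quad \kw{else if} another process owns $x$ in $V$, or $p$ loses, \kw{then}\\
   & \qquad $x\gets x+1$; $\op{store}(\op{bid}(x))$\\
16 & \quad \kw{else if} $p\in T(V)$ \kw{then} $\op{vote}(R)$
\end{tabular}
\caption{Taking a name. A process runs this procedure at most once.}\label{fig:names}
\end{figure}

Scans are not atomic, so one might fear that all bidders for $x$ lose. This cannot happen: on a maximal view, the bidder who wrote last in the most registers does not lose. The proof is in Appendix~\ref{app:names}.

\begin{lemma}[Names]\label{lem:names}
In every execution, distinct processes take distinct names, and no bid exceeds $n$.
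\end{lemma}

\section{Starvation-Free Mutual Exclusion}\label{sec:mutex}

We run the bakery algorithm under the names of Section~\ref{sec:names}. A write to a bakery variable is a store. A read performs a scan and returns the latest value of the variable in $V$, or its initial value if there is none. The algorithm is in Fig.~\ref{fig:mutex}. Line~18 holds back new requests while a process is pending, so that the voters are eventually left alone.

\begin{figure}[t]
\small
\begin{tabular}{r@{\quad}l}
 & entry section:\\
17 & \kw{if} $p$ has no name \kw{then} $\op{enrol}$\\
18 & \kw{repeat} $\op{scan}$ \kw{until} no process is pending in $V$\\
19 & run the entry section of the bakery algorithm\\
20 & \kw{repeat} $\op{scan}$ \kw{until} no other process is closed in $V$\\
21 & $\op{store}(\op{skip})$; $\op{store}(\op{close})$\\[4pt]
 & exit section:\\
22 & $\op{store}(\op{open})$, which also serves as the exit write of the bakery algorithm
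\end{tabular}
\caption{The mutual exclusion algorithm.}\label{fig:mutex}
\end{figure}

Lines 20 and 21 serve only to make the exit wait-free. With $n+1$ registers, a store may have to wait for a busy process, since that process may be about to write a stale copy. The holder of the lock therefore stops such copies \emph{before} it enters. A process is \emph{closed} in a view if its latest entry there is $\op{close}$. We amend Fig.~\ref{fig:store} by three rules.
\begin{description}
\item[(R1)] Line 9 is skipped if another process is closed in $V$.
\item[(R2)] In $\op{store}(\op{close})$, the test of line 6 is that $v$ is secure and every busy record in $R$ contains $v$.
\item[(R3)] In $\op{store}(\op{open})$, busy records count like parked ones in the definition of secure.
\end{description}

\begin{lemma}[The amended stores]\label{lem:amend}
In every execution of Fig.~\ref{fig:mutex}, Lemmas~\ref{lem:home}, \ref{lem:persist}, \ref{lem:quiet}, and~\ref{lem:names} remain valid, exclusion holds, and no process is stuck in $\op{store}(\op{open})$. In a fair execution, every store returns.
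\end{lemma}

It remains to show that $\op{enrol}$ terminates, which is the only place where the divisors of $m$ matter. The proofs are in Appendix~\ref{app:mutex}.

\begin{theorem}[Characterization]\label{thm:main}
Let $n\ge2$. Starvation-free mutual exclusion for $n$ processes with $m$ anonymous read/write registers is solvable
\begin{enumerate}
\item in the equality model if and only if $m\in M(n)$, and
\item in the order model if and only if $m\ge n+1$.
\end{enumerate}
Whenever it is solvable, it is solvable with a wait-free exit section.
\end{theorem}

\section{Discussion}
We showed that in anonymous memory with equality-only identifiers, starvation-freedom is achievable with exactly the same numbers of registers as deadlock-freedom. This includes two processes with three or five registers. Together with~\cite{Tau23}, our result shows that for $n\ge3$ solvability depends on whether processes may remember earlier requests.

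Our registers hold unbounded values, and we give no bound on waiting times. We do not know whether bounded registers suffice. We also do not show that the bound $2n-1$ in Cor.~\ref{cor:named} is optimal. Its optimality would follow from the conjecture of~\cite{IKR17} for named memory.

\appendix

\section{Appendix for Section~\ref{sec:problem}}\label{app:lower}
\subsection{Proof of Thm.~\ref{thm:lower}}
\begin{proof}
Suppose that there is such an algorithm. Let $\alpha$ be the execution in which a process $p$ runs alone and requests forever.

\begin{claim}
In each entry section of $\alpha$, process $p$ writes to at least $n$ registers.
\end{claim}
\begin{claimproof}
Suppose that in some entry section it writes only to a set $W$ of at most $n-1$ registers. Any other process, run alone from the initial configuration, writes before it enters, since otherwise $p$ could enter too. Until that write it reads only $\bot$, so the index it writes to does not depend on its bijection. Choose the bijections of $n-1$ other processes so that their first writes cover $W$. At the very beginning, run each of them until it is about to write.

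Now run $\alpha$ up to the start of that entry section, let the others perform their writes, and run them fairly while $p$ stays in its remainder section. One of them enters. If instead $p$ first runs on into its critical section, the same writes erase all traces of this entry section. The others then behave as before, which violates exclusion.
\end{claimproof}

Hence $m=n$, and $p$ writes to every register infinitely often. Insert the steps of a requesting process $q$ into $\alpha$ at later and later positions, placing each write immediately before a write of $p$ to the same register. Process $p$ behaves as in $\alpha$. If $q$ ever enters, we pause it there until $p$ enters, violating exclusion. Otherwise the execution is fair and $q$ starves. \qed
\end{proof}

\section{Appendix for Section~\ref{sec:store}}\label{app:store}
\subsection{Proof of Lem.~\ref{lem:home}}
\begin{proof}
Process $q$ writes home records only at $h$. It gives up a home only in line 5, after reading another writer's record there, or in line 11, after overwriting it with a ballot. This proves the first statement. When a store returns, either $h=\none$, so that $q$ has no home record, or $q$ has just parked at $h$. This proves the second. After parking, $q$ cannot reach line 5 before it executes line 2. Its next write is therefore in line 2 or line 11, and goes to $h$. \qed
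\end{proof}

\subsection{Proof of Lem.~\ref{lem:persist}}
\begin{proof}
We use induction on the order in which stores return. Let $p$ return from a store with entry $v$.

Suppose that $v$ is helped by consecutive entries $u,u'$. The store of $u$ returned before $u'$ was created, so by induction some register contains $u$ from then on. Since $v$ is in the past of $u$, this register contains $v$.

Suppose that $v$ is secure, and let $\tau$ be the moment between the last two scans. Records are unique, so the $n$ counted records are all in memory at $\tau$. Let $A$ be the set of their registers that contain $v$, and let $I$ be the set of the others. By Lem.~\ref{lem:home}, the records in $I$ have distinct writers. None of these is $p$, because after line 2 any home record of $p$ contains $v$. In particular, $A\neq\emptyset$.

Assume that every register in $A$ receives a record lacking $v$ after $\tau$, and let $\tau'$ be the write that first makes this true. Some register contains $v$ throughout the interval between $\tau$ and $\tau'$, so every scan within this interval finds $v$. A scan separates any two writes of a process. Hence, up to and including $\tau'$, only the first write of each process after $\tau$ can lack $v$. Moreover,
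\begin{quote}
$(*)$ up to and including $\tau'$, the writer of a record in $I$ writes no record lacking $v$ to a register in $A$ after $\tau$,
\end{quote}
because its first write goes to its home, by Lem.~\ref{lem:home}. All writes of $p$ after $\tau$ contain $v$. This leaves at most $n-1-|I|=|A|-1$ processes, each of which removes $v$ from at most one register, a contradiction. \qed
\end{proof}

\subsection{Proof of Lem.~\ref{lem:heard}}
\begin{proof}
Let $L\neq\emptyset$ be the set of processes that invoke infinitely many stores. Suppose that $p$ is stuck, with entry $v$.

\begin{claim}
No process in $L$ ever has the current entry of a stuck process in its view.
\end{claim}
\begin{claimproof}
Otherwise that entry is in the past of all later entries of a process in $L$. Their stores return, so by Lem.~\ref{lem:persist} the stuck process eventually sees two consecutive ones. From then on its entry is helped. It returns in the next iteration, or in the one after an eviction.
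\end{claimproof}

A process outside $L$ that writes infinitely often is stuck, since there are finitely many ballots. All but finitely many of its records contain its current entry. So the processes in $L$ read only finitely many distinct records written outside $L$.

There are finitely many labels, and the labels kept by a process only decrease. We can thus choose a time $\tau$ such that $p$ is already in the loop of its last store and, after $\tau$:
\begin{itemize}
\item no ballot is written;
\item the processes in $L$ have names, and their labels do not change;
\item if a process in $L$ writes a copy to a register, it does so infinitely often.
\end{itemize}
Call a record \emph{old} if it is read by a process in $L$ but was not written by a process in $L$ after $\tau$. There are finitely many old records.

\begin{claim}
Some free old record is read infinitely often.
\end{claim}
\begin{claimproof}
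First suppose that processes in $L$ write copies after $\tau$. Let $\lambda$ be the largest label on such a copy, and let $z\in L$ write a copy with this label at its index $b$. It does so infinitely often. Consider the scans $R$ after $\tau$ that lead to these writes. They show no home record of $p$, since such a record would contain $v$. Their home records thus have at most $n-1$ writers, so each of these scans has a spare $s\ne b$.

A label $(a,i)$ is only ever attached to the register that the process named $a$ accesses at index $i$. Hence the labels of $z$ are pairwise distinct, and $\ell[s]>\ell[b]=\lambda$. The label of $R[s]$ is at least $\ell[s]$, because a scan takes minima. By the choice of $\lambda$, the free record $R[s]$ is not a copy written by $L$ after $\tau$. It is therefore old, and the claim follows.

Now suppose that no process in $L$ writes a copy after $\tau$. Then every free record that $L$ reads is old, and it suffices to show that $L$ reads free records infinitely often. If not, the processes in $L$ make finitely many claims. Then, for each process $q$, the home records of $q$ that $L$ reads are eventually confined to one register. For $q\in L$, this is because $q$ acquires no new home. For $q\notin L$, there are finitely many such records, and those read infinitely often stay in memory forever, so Lem.~\ref{lem:home} allows only one of them. Hence every late scan by $L$ shows at most $n<m$ home records, and so shows a free record, a contradiction.
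\end{claimproof}

Since records are unique, some register $r$ eventually holds a free record forever. Every late scan of $p$ finds $r$ free, so the pointer $c$ of $p$ cannot pass its index without $p$ writing to $r$. Thus $p$ makes finitely many claims. On the other hand, in a late iteration with $h=\none$, it does claim. So eventually $p$ has a fixed home and is never evicted.

Next, $p$ makes finitely many refreshes. A refresh is caused by a record of some $q$ whose latest entry $u$ is missing from $R[h]$. All later records of $p$ contain $u$, so each entry causes at most one refresh. The processes outside $L$ create finitely many entries. A process $q\in L$ causes at most one refresh, because its records never contain $v$ and it is added to $\met$.

So $p$ writes to its home for a last time, and this record contains $v$. It is never overwritten, as $p$ would otherwise be evicted. The processes in $L$ therefore read it, contradicting the first claim. \qed
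\end{proof}

\subsection{Proof of Lem.~\ref{lem:quiet}}
\begin{proof}
There are finitely many entries, so all views stabilize. Suppose that the set $W$ of processes that write infinitely often is nonempty. Choose a time $\tau$ after which the views are constant, only processes in $W$ write, and lines 2 and 6 perform no writes. Let $X$ be inclusion-minimal among the final views of processes in $W$, and let $W_X$ consist of the members of $W$ with this view.

If a member of $W_X$ reads a record written after $\tau$, then the view of that record is a subset of $X$. By minimality it equals $X$, and its writer is in $W_X$. Call the finitely many other records that $W_X$ reads \emph{early}.

Apart from at most one ballot per process that is directed to its home, each copy, ballot, or claim after $\tau$ is \emph{prompted} by the record that the writer last read in the target register. That record is gone after the write, so it prompts each process at most once. We now count the writes of $W_X$ after $\tau$.
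\begin{enumerate}
\item A copy is prompted by a record lacking an entry of $X$, which must be early. So there are finitely many copies.
\item A ballot is prompted by a record that is neither busy nor a ballot with view $X$. Such a record is early or is one of these copies. So there are finitely many ballots.
\item A claim is prompted by a free record, which is early or is one of these copies or ballots. So there are finitely many claims.
\item Each entry causes at most one refresh per process, so there are finitely many refreshes.
\end{enumerate}
This contradicts $\emptyset\ne W_X\subseteq W$. Hence the memory is eventually constant.

The final memory has at most $n<m$ home records, so a stuck process with $h=\none$ would claim. Thus every stuck process eventually has a home and is not evicted. The record there is its own, and is busy.

Let $p\ne q$ be stuck, with entries $v_p,v_q$ and final home records $\rho_p,\rho_q$, where $p$ invoked its last store first. Since nobody refreshes, neither record calls the other process. Suppose that $\rho_q$ lacks $v_p$. As $\rho_p$ does not call $q$, the set $\met$ of $q$ contains $p$. So during its last store, $q$ refreshed after reading a busy record of $p$. By Lem.~\ref{lem:home}, that record was written in the last store of $p$, and so contained $v_p$. Then the refreshed record and all later records of $q$ contain $v_p$, a contradiction. Thus $\rho_q$ contains $v_p$. Since $\rho_q$ does not call $p$, it follows that $\rho_p$ contains $v_q$. \qed
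\end{proof}

\subsection{Proofs of Thm.~\ref{thm:store} and Cor.~\ref{cor:named}}
\begin{proof}[of Thm.~\ref{thm:store}]
Collects are correct by Lem.~\ref{lem:persist}. Suppose that $p$ is stuck, with entry $v$. By Lem.~\ref{lem:heard}, finitely many stores are invoked, so Lem.~\ref{lem:quiet} applies. In the final memory, all registers in the pool of $p$ contain $v$, since $p$ writes no more copies. The busy records of stuck processes contain $v$ as well. So a register that neither contains $v$ nor holds a parked record is the spare of $p$, or holds a busy record of a process that halted inside a store.

If there is no spare, there are at most $t$ such registers. If there is a spare, there are at most $n-1$ home records, one of which belongs to $p$. Then there are at most $\min\{t,n-2\}+1$ such registers. In both cases the number is at most $\min\{t+1,n-1\}\le m-n$. Hence $v$ is secure and $p$ returns, a contradiction. \qed
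\end{proof}

\begin{proof}[of Cor.~\ref{cor:named}]
Take $t=n-1$, so that store and collect are wait-free. We use the standard tags of~\cite{VA86}, which are pairs of a counter and an identifier, ordered lexicographically. Initial values have a least tag with counter $0$. To write $d$ to a named register $Y$, process $p$ collects, finds the largest counter $k$ for $Y$, and stores $(Y,(k+1,p),d)$. To read $Y$, it collects, stores the triple for $Y$ with the largest tag again, and returns its value.

Distinct writes to $Y$ have distinct tags. An operation on $Y$ that starts after another one ends has a tag at least as large, and strictly larger if it is a write. So we obtain a linearization by ordering the operations on $Y$ by tag, with each write followed by its reads in order of invocation. \qed
\end{proof}

\section{Appendix for Section~\ref{sec:names}}\label{app:names}
\subsection{Proof of Lem.~\ref{lem:names}}
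\begin{proof}
Suppose that $p$ and $q$ both take the name $x$, and that the store of $\op{bid}(x)$ by $p$ returns first. By Lem.~\ref{lem:persist}, the scan after which $q$ takes $x$ finds this entry. The next entry of $p$, if any, is $\op{own}(x)$. So in the view of $q$, process $p$ is pending at $x$ or owns $x$, and the test in line 14 fails. Hence names are distinct.

\begin{claim}
If $x$ is bid, then some process that bids $x$ never bids $x+1$.
\end{claim}
\begin{claimproof}
Suppose that all bidders for $x$ go on to bid $x+1$. Then nobody ever owns $x$, so each of them loses at $x$. In the order model, this is impossible for the bidder with the least identifier.

In the equality model, let $X$ be inclusion-maximal among the views with which they lose at $x$. The members of $T(X)$ are pending at $x$ in $X$. A ballot with view $X$ is written only by a member of $T(X)$, and only before that member loses at $x$. So there are finitely many such ballots. Every register receives one, since somebody loses with view $X$.

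Hence some $q\in T(X)$ writes the last ballot with view $X$ in each of at least $m/|T(X)|$ registers. Views grow, so $q$ loses with a view that includes $X$, and by maximality this view is $X$. The scan on which $q$ loses follows all its ballots with view $X$, and reads a ballot with view $X$ in every register. In each of the registers above, that ballot must be the one written by $q$. So $q$ does not lose on this scan, a contradiction.
\end{claimproof}

If $x$ is bid, then so are $1,\dots,x$. By the claim, each of these values is the final bid of some process. Hence $x\le n$. \qed
\end{proof}

\section{Appendix for Section~\ref{sec:mutex}}\label{app:mutex}
\subsection{Proof of Lem.~\ref{lem:amend}}
\begin{proof}
The rules only suppress copies and change the test of line 6. The proofs of Lemmas~\ref{lem:home} and~\ref{lem:quiet} are unaffected by either change.

\begin{claim}
Lemma~\ref{lem:persist} remains valid.
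\end{claim}
\begin{claimproof}
The only new case is an entry $v=\op{open}$ of a process $p$ that is secure by (R3). Let $w$ be the preceding $\op{close}$ entry of $p$, and let $\tau_w$ be the moment between the last two scans of its store. By (R2) and induction, some register contains $w$ from $\tau_w$ on. Define $\tau,\tau',A,I$ for $v$ as in the proof of Lem.~\ref{lem:persist}. The set $I$ may now include registers with busy records, and we only need to prove $(*)$ for their writers.

Let $\rho$ be such a record, written by $q$ in a register $r$. Consider the first write of $q$ after $\tau$, and suppose that it occurs by $\tau'$ and does not go to $r$. We show that it contains $v$.

Suppose that $q$ is evicted from $r$ before this write. It read another writer's record in $r$ after $\tau$, and it takes a complete further scan before writing. That scan finds $v$.

Otherwise the write is a copy. If $\rho$ was written before $\tau_w$, then $p$ read $\rho$ in the last scan of its $\op{close}$ store, so $\rho$ contains $w$ by (R2). If $\rho$ was written after $\tau_w$, then the next scan of $q$ finds $w$. In both cases $q$ has $w$ in its view when it decides to copy. By (R1), $p$ is not closed in this view, so the view contains $v$.
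\end{claimproof}

Lemma~\ref{lem:names} follows as before. By Lem.~\ref{lem:persist}, a read of a bakery variable that overlaps no write to it returns the current value, so Prop.~\ref{prop:bakery} applies. Say that a process \emph{holds the lock} from the end of line 19 until it invokes line 22. No two processes hold the lock together, which proves exclusion. By Lem.~\ref{lem:names}, each request invokes a bounded number of stores.

\begin{claim}
If infinitely many stores are invoked, then no process is stuck.
\end{claim}
\begin{claimproof}
A process that invokes infinitely many stores has a name, and passes lines 18 and 19 infinitely often. A process that writes infinitely many ballots has a final entry that is a bid whose store has returned. It is then pending after every later scan, so that line 18 is passed only finitely often. Hence there are finitely many ballots. Also, no process is stuck in $\op{store}(\op{close})$, since it would hold the lock forever. All other stores still return when helped. The proof of Lem.~\ref{lem:heard} never requires a copy to be written, so it applies unchanged.
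\end{claimproof}

It remains to consider executions with finitely many stores, where Lem.~\ref{lem:quiet} provides a final memory.

\begin{claim}
No process is stuck in $\op{store}(\op{open})$.
\end{claim}
\begin{claimproof}
When a process starts line 20, the $\op{close}$ stores of all earlier holders of the lock have returned, so it sees their entries. When it passes line 20, it has therefore seen their $\op{open}$ entries too.

Let $p$ be stuck with entry $v=\op{open}$. Suppose that some $q\ne p$ is closed in its view. By the observation above, this $\op{close}$ entry belongs to a later holding of the lock, and $q$ had seen $v$ when it passed line 20. So $v$ is in the past of the $\op{skip}$ entry that precedes this $\op{close}$ entry. Then $v$ is helped and $p$ returns, a contradiction.

Thus (R1) does not apply to $p$, and in the final memory every register in its pool contains $v$. By (R3), every home record counts as well. At least $m-1\ge n$ registers count, so $v$ is secure, a contradiction.
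\end{claimproof}

Finally, suppose that the execution is fair and that some store does not return. Its process is then stuck. Every entry is in the final memory, by Lem.~\ref{lem:persist} if its store returns and by Lem.~\ref{lem:quiet} otherwise. So all stuck processes eventually have the view $X$ consisting of all entries.

By fairness, a process that is closed in $X$ is stuck in $\op{store}(\op{close})$. It holds the lock, so there is at most one such process. Let $p$ be this process if it exists, and any stuck process otherwise. Let $v$ be its entry. Eventually (R1) does not apply to $p$, so all registers in its pool contain $v$. Every busy record of the final memory belongs to a stuck process, and contains $v$ by Lem.~\ref{lem:quiet}. So every register but the spare contains $v$ or holds a parked record. Hence $v$ is secure and the test of (R2) holds too. Then $p$ returns, a contradiction. \qed
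\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
\begin{proof}
The conditions are necessary by Prop.~\ref{prop:nec} and Thm.~\ref{thm:lower}. For sufficiency, consider Fig.~\ref{fig:mutex}. In the equality model it compares identifiers only for equality, since names and labels are made of integers and views can be kept as lists. By Lem.~\ref{lem:amend}, it satisfies exclusion and has a wait-free exit section. Fix a fair execution. By the same lemma, every store returns.

\begin{claim}
Every call of $\op{enrol}$ returns.
\end{claim}
\begin{claimproof}
Suppose that a process stays in $\op{enrol}$ forever. By Lem.~\ref{lem:names} it has a final entry, which is a bid. After that store returns, the process is pending after every later scan. So line 18 is passed finitely often, and finitely many stores are invoked. By Lem.~\ref{lem:quiet} the memory is eventually constant, and by Lem.~\ref{lem:home} it has no busy record. Every process that keeps scanning eventually has the view $X$ consisting of all entries.

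The members of $T(X)\neq\emptyset$ stay in $\op{enrol}$ forever, with a common final bid $x$. Nobody owns $x$, since otherwise they would bid $x+1$. Also $|T(X)|\ge2$, since a single member would take the name $x$. In the order model, the member with the largest identifier now loses.

In the equality model, no member writes any more ballots, so all $m$ registers hold ballots with view $X$. These were written by members of $T(X)$. Since $2\le|T(X)|\le n$ and $m\in M(n)$, the number $|T(X)|$ does not divide $m$. So some member wrote fewer than $m/|T(X)|$ of them, and loses. In both models some member bids $x+1$, a contradiction.
\end{claimproof}

Each process enrols at most once. After the last $\op{own}$ store returns, no later scan leaves a process pending in the view, so line 18 terminates. Line 20 terminates because the $\op{open}$ stores of all earlier holders return, and no other process invokes a $\op{close}$ store while the caller holds the lock. Hence every simulated read and write terminates, and every holder releases the lock. The simulated execution of the bakery algorithm is therefore fair, and line 19 terminates by Prop.~\ref{prop:bakery}. This proves starvation-freedom. \qed
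\end{proof}

\end{document}
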